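# Hypermaps with alternating boundaries in every topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We enumerate hypermaps with alternating boundaries for arbitrary bounded face degrees, in every genus and with any number of boundaries. The generating functions are explicit meromorphic differentials on a curve whose points are subsets of the fibres of the function $xy$ on the spectral curve of the two-matrix model. The formula disproves two conjectures of Baillard, Carrance and Eynard and gives the correct statements. The disk curve is usually not rational, and we compute its genus. The generating functions never satisfy the topological recursion, but they are an explicit transform of a topological recursion on a different curve. We also prove algebraicity, in every topology, for all boundary conditions described by finite automata.

## 1. Introduction

Fix integers $p,q\ge2$. A *white $k$-gon* ($1\le k\le p$) has all its sides labelled $A$ and has weight $a_k$. A *black $k$-gon* ($1\le k\le q$) has all its sides labelled $B$ and has weight $b_k$. A *boundary* is a rooted polygon whose sides spell a word in $A,B$. A *hypermap* is a connected closed oriented surface made of such polygons, each $A$ side being glued to a $B$ side. Contracting the digons gives the Ising model on maps.

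Let $\tau_g(v_1,\dots,v_n)$ be the generating function of genus $g$ hypermaps with boundary words $v_1,\dots,v_n$. For the empty word we set $\tau_0(1)=1$, and every other $\tau_g$ with an empty argument is $0$. We study the *alternating* boundary condition:
$$F_g(k_1,\dots,k_n)=\tau_g\big((AB)^{k_1},\dots,(AB)^{k_n}\big).$$
Vertex and edge weights can be restored by rescaling, using Euler's formula.

The number of maps of fixed genus grows exponentially, at a rate independent of the genus. So all these series converge in a common polydisc $\mathcal U$ around $a=b=0$. Numerical weights are taken in $\mathcal U$, shrunk if necessary, with $a_pb_q\neq0$.

**Previous results.** Monochromatic boundaries are governed by the topological recursion [CEO, Ey]. Boundaries with a fixed number of colour changes are treated in [EO] and, bijectively for up to four changes, in [BEL]. For alternating boundaries the following was known.

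- Bouttier and Carrance [BC] computed the disk function for $m$-constellations. These have white faces of degree $m$ and black faces of degree divisible by $m$.
- Baillard, Carrance and Eynard [BCE] gave an elimination procedure showing that the disk function is algebraic for all $p,q$. They found that its curve is rational for Ising quadrangulations. They asked for a general formula, and conjectured that the curve always has genus zero and that the topological recursion governs the other topologies.
- Chebasov [Ch] computed the cylinder function for $m$-constellations.

**New results.** Theorem 1 computes $F_g$ for all $g,n,p,q$. Theorems 2 and 3 settle the two conjectures. Theorem 4 extends the algebraicity theorem of [BCE] to all topologies and all regular languages of boundary words.

The proof of Theorem 1 uses the character expansion, as Kazakov and Zinn-Justin did for the $ABAB$ model [KZ], and nested contour integrals for difference operators, as in [BoC]. The main observation is that two such integrals are both instances of the $x$–$y$ swap of [BCGLS, Ho, A1].

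## 2. Statement of the results

We write $\mathbf 1_{0,1}$ and $\mathbf 1_{0,2}$ for the indicators of $(g,n)=(0,1)$ and $(g,n)=(0,2)$. The other pairs $(g,n)$ are called *stable*. We also set
$$\mathcal B[X]=\frac{dX_1\,dX_2}{(X_1-X_2)^2},\qquad \frac{v/2}{\sinh(v/2)}=\sum_{g\ge0}\sigma_gv^{2g},\qquad \theta_g(h)=\sigma_g\,(\partial_h^{2g}\log h)\,dh .$$

### 2.1 The curve of subsets

Let $V(x)=\sum a_kx^k/k$ and $\tilde V(y)=\sum b_ky^k/k$. The spectral curve of the monochromatic problem [Ey, Ch. 8] is
$$x(z)=\gamma z+\sum_{k=0}^{q-1}\alpha_kz^{-k},\qquad y(z)=\frac\gamma z+\sum_{k=0}^{p-1}\beta_kz^{k},$$
where
$$\beta_k=[z^k]V'(x),\qquad \alpha_k=[z^{-k}]\tilde V'(y),\qquad \gamma^2=1+\gamma[z^{-1}]V'(x),$$
and $\gamma=1$ at $a=b=0$. These coefficients are algebraic functions of the weights and are analytic on $\mathcal U$.

Put $\xi=xy$. This Laurent polynomial has extreme terms $a_p\gamma^pz^p$ and $b_q\gamma^qz^{-q}$, and
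$$\xi=1+\sum a_kz^k+\sum b_kz^{-k}+(\text{terms of order}\ge2\text{ in }a,b).\tag{1}$$
For large $h$, exactly $p$ of the $p+q$ solutions of $\xi(z)=h$ are near $\infty$. Call this set $S_\infty(h)$.

Consider the pairs $(h,S)$, where $h\in\mathbb C$ is a regular value of $\xi$ and $S$ is a $p$-element subset of $\xi^{-1}(h)$. They form a finite covering of a punctured plane. Let $\Sigma$ be the compact Riemann surface obtained from the connected component containing the pairs $(h,S_\infty(h))$. As $h\to\infty$ these pairs tend to a point $o\in\Sigma$, where $1/h$ is a local coordinate. Define a meromorphic function on $\Sigma$ by
$$w=\frac{(-1)^{p-1}\,h^2}{a_p\prod_{z\in S}x(z)}.\tag{2}$$
Since $\xi\sim a_px^p$ at $z=\infty$, we have $w=h+O(1)$ at $o$.

For a rational $n$-differential $\eta$ in $z_1,\dots,z_n$, define a meromorphic $n$-differential on $\Sigma^n$ by
$$\operatorname{tr}\eta=\sum_{z_1\in S_1}\cdots\sum_{z_n\in S_n}\eta(z_1,\dots,z_n).$$

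### 2.2 The swap

Let $X,Y$ be possibly multivalued functions on a compact Riemann surface, with $dX$ and $dY$ nonzero and meromorphic. A *system* for $(X,Y)$ consists of $\omega_{0,1}=Y\,dX$ and symmetric meromorphic $n$-differentials $\omega_{g,n}$ for $(g,n)\ne(0,1)$, such that
$$\bar\omega_{g,n}=\omega_{g,n}-\mathbf 1_{0,2}\,\mathcal B[X]$$
has no poles on the diagonals.

Take points $z_i$ and formal variables $\hbar,u_i$. Let $z_i^\pm$ be the points near $z_i$ at which $X$ takes the values $X_i^\pm=X_i\pm\hbar u_i/2$, and write $\int_{\mathcal C}=\sum_i\int_{z_i^-}^{z_i^+}$. Set
$$\mathcal K_n^\bullet=\det\Big(\frac1{X_i^+-X_j^-}\Big)_{i,j=1}^n\exp\Big(\sum_{g\ge0,\,m\ge1}\frac{\hbar^{2g-2+m}}{m!}\int_{\mathcal C}\!\cdots\!\int_{\mathcal C}\bar\omega_{g,m}\Big)\prod_{i=1}^n dX_i.\tag{3}$$
Define the connected parts $\mathcal K_n$ by $\mathcal K_n^\bullet=\sum\prod_{J}\mathcal K_{|J|}(z_J,u_J)$, where the sum is over set partitions of $\{1,\dots,n\}$ into blocks $J$. They have the form
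$$\mathcal K_n=e^{\sum u_iY_i}\sum_{g\ge0}\hbar^{2g-2+n}K_{g,n}.$$
Here $K_{0,1}=dX/u$, and every other $K_{g,n}$ is a polynomial in the $u_i$. The *swap* of $\omega$ is defined by $(\mathrm{Sw}\,\omega)_{0,1}=-X\,dY$ and otherwise by
$$(\mathrm{Sw}\,\omega)_{g,n}=\prod_{i=1}^n\Big(\sum_{r\ge0}\Big(-d_i\frac1{dY_i}\Big)^r[u_i^r]\Big)K_{g,n}.\tag{4}$$

Cauchy's determinant formula gives
$$\det\Big(\frac1{X_i^+-X_j^-}\Big)=\prod_i\frac1{X_i^+-X_i^-}\prod_{i<j}\exp\int_{z_i^-}^{z_i^+}\!\!\int_{z_j^-}^{z_j^+}\mathcal B[X].\tag{5}$$
Hence $K_{g,n}/\prod dX_i$ is a finite sum over connected hypergraphs with vertices $1,\dots,n$. Up to a constant and a monomial in $u$, each term is a product of factors of two kinds:

- for each hyperedge, an $X$-derivative of some $\omega_{g',m}/\prod dX$ with $(g',m)\neq(0,1)$, evaluated at the vertices of that hyperedge (a loop uses $\bar\omega_{0,2}$ in place of $\omega_{0,2}$);
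- factors $\partial_X^{2j}Y(z_i)$ with $j\ge1$.

In this form, (4) is $(-1)^n$ times the $x$–$y$ dual defined in [A3, §3].

### 2.3 The formula

Call the weights *regular* if $x\,x'\,\xi'$ has only simple zeros in $\mathbb C^*$. For regular weights put $\eta_{0,1}=-\log x\;d\xi$ and $\eta_{0,2}=\mathcal B[z]$. For stable $(g,n)$ define
$$\begin{aligned}\eta_{g,n}(z_1,Z)={}&\sum_{\xi'(r)=0}\operatorname*{Res}_{z=r}\frac{\int_{\bar z}^z\eta_{0,2}(z_1,\cdot)}{2(\eta_{0,1}(z)-\eta_{0,1}(\bar z))}\Big(\eta_{g-1,n+1}(z,\bar z,Z)\\&\qquad\qquad+{\sum}'\eta_{g',|Z'|+1}(z,Z')\,\eta_{g'',|Z''|+1}(\bar z,Z'')\Big)\\&-\delta_{n,1}\sum_{x(r)=0}\operatorname*{Res}_{z=r}\frac{dz_1}{z_1-z}\,\theta_g(\xi(z)).\end{aligned}\tag{6}$$
Here $Z=\{z_2,\dots,z_n\}$, and $z\mapsto\bar z$ is the local involution preserving $\xi$. The sum $\sum'$ runs over $g'+g''=g$ and $Z'\sqcup Z''=Z$, omitting the terms that contain $\eta_{0,1}$. This is the logarithmic topological recursion of [A2] for the pair $(\xi,-\log x)$. For other weights, $\eta_{g,n}$ is defined by continuity (Lemma 5).

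On $\Sigma$ put $H_{0,1}=\log w\;dh$, and for $(g,n)\ne(0,1)$ put
$$H_{g,n}=\operatorname{tr}\eta_{g,n}+2\delta_{n,1}\theta_g(h)-\mathbf 1_{0,2}\,(p-1)\mathcal B[h].\tag{7}$$

**Theorem 1.** *The family $H$ is a system for $(X,Y)=(h,\log w)$. Let $\Omega=\mathrm{Sw}\,H$. For all $g\ge0$ and $n\ge1$, near $(o,\dots,o)$,*
$$\Omega_{g,n}=\sum_{k_1,\dots,k_n\ge1}F_g(k_1,\dots,k_n)\prod_{i=1}^n\frac{dw_i}{w_i^{k_i+1}}+\mathbf 1_{0,1}\Big(\frac1w-1\Big)dw+\mathbf 1_{0,2}\,\mathcal B[w].$$

For the disk, the theorem says that
$$h=w-1-\sum_{k\ge1}F_0(k)\,w^{-k}.$$
Thus the series $\hat f$ of [BCE] is $-h/w$, and their kernel relation $w\hat f+xy=0$ is the equation $\xi(z)=h$. The next cases are
$$\Omega_{0,2}=H_{0,2}=\sum_{z_1\in S_1,\,z_2\in S_2}\frac{dz_1dz_2}{(z_1-z_2)^2}-(p-1)\frac{dh_1dh_2}{(h_1-h_2)^2},$$
$$\Omega_{0,3}=H_{0,3}-\sum_{i=1}^3d_i\,\frac{\prod_{j\ne i}H_{0,2}(P_i,P_j)}{dh_i\;d\log w_i},\qquad P_i=(h_i,S_i).\tag{8}$$

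For $m$-constellations we have $p=m$, and $S$ is an orbit of the $m$-th roots of unity. Then $w=\xi^2/(a_mx^m)$ and $\Omega_{0,2}=m\mathcal B[z^m]-(m-1)\mathcal B[\xi]$. These are the formulas of [BC] and [Ch].

### 2.4 The two conjectures

The *disk curve* is the irreducible plane curve on which $\big(w,\sum_kF_0(k)w^{-k}\big)$ lies.

**Theorem 2.** *(a) If $(p,q)\ne(2,2)$, the disk curve is birational to $\Sigma$.*

*(b) Restrict the white and black degrees to sets $I$ and $J$ with maxima $p$ and $q$. Put $m=\gcd(I\cup J)$, $\bar p=p/m$ and $\bar q=q/m$. Let $\nu$ be the number of orbits, on $\bar p$-element subsets, of a permutation with two cycles of lengths $\bar p$ and $\bar q$. For such weights outside a proper analytic subset, the disk curve has genus*
$$1+\frac12\left[\binom{\bar p+\bar q}{\bar p}\frac{(\bar p-1)(\bar q-1)}{\bar p+\bar q-1}-\nu\right].$$
*This is zero if and only if $\min(\bar p,\bar q)=1$ or $\bar p=\bar q=2$.*

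The first exceptional family consists of the constellations, and the second contains the Ising quadrangulations. For generic Ising triangulations ($I=J=\{2,3\}$) we have $\nu=8$, so the genus is $5$.

**Theorem 3.** *For all $p,q\ge2$ and all weights in $\mathcal U$ with $a_pb_q\ne0$, the array $F_0(k_1,k_2,k_3)$ is not a finite sum of products $f_1(k_1)f_2(k_2)f_3(k_3)$.*

*Consequently the $F_g$ are not the expansion coefficients of the topological recursion, for any spectral curve with finitely many ramification points, any bidifferential and any local coordinate.*

### 2.5 General boundary conditions

**Theorem 4.** *For every $g\ge0$ and all regular languages $L_1,\dots,L_n$ over $\{A,B\}$, the series*
$$\sum_{v_i\in L_i}\tau_g(v_1,\dots,v_n)\,s_1^{|v_1|}\cdots s_n^{|v_n|}$$
*is algebraic over $\mathbb C(a,b,s_1,\dots,s_n)$.*

This covers all periodic boundary conditions. The proof also allows weighted automata, and so covers boundary magnetic fields and finite-range boundary interactions.

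## 3. Results used from the literature

**(M)** [CEO; Ey, Ch. 8; BDKS]. Near $z_i=\infty$ define
$$\omega_{g,n}=\sum_{k_i\ge1}\tau_g(A^{k_1},\dots,A^{k_n})\prod_i\frac{dx_i}{x_i^{k_i+1}}+\mathbf 1_{0,1}\Big(V'(x)+\frac1x\Big)dx+\mathbf 1_{0,2}\,\mathcal B[x].\tag{9}$$
Then $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=\mathcal B[z]$. For regular weights, the $\omega_{g,n}$ are given by the topological recursion for $(x,y)$.

The next three facts are proved in [A1, A2] and collected in [A3, §3.3].

**(S1)** The swap of a system is a system. In particular, its stable members have no poles on the diagonals.

**(S2)** Suppose that $dX$ and $dY$ have simple zeros, and that each is regular and nonzero at the zeros of the other. If $\omega$ satisfies the logarithmic recursion for $(X,Y)$, then $\mathrm{Sw}\,\omega$ satisfies it for $(Y,-X)$.

The logarithmic recursion is the ordinary one with a principal part added to $\omega_{g,1}$ at each simple pole $r$ of $dY$ where $dX$ is regular. If the residue of $dY$ is $\pm1$, this is the principal part of $\pm\sigma_g\,\partial_X^{2g}\log(z-r)\,dX$.

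**(S3)** If a system is regular at a simple zero of $dY$ where $dX$ is regular and nonzero, then its swap satisfies the linear and quadratic loop equations there.

From now on $\omega$ denotes the family (9), regarded as a system for $(X,Y)=(\log x,\xi)$. Note that $\xi\,d\log x=y\,dx$.

**Lemma 5.** *Regular weights are dense, and the stable $\eta_{g,n}$ extend continuously to all weights. They are rational, holomorphic at $z_i=\infty$, and have poles only where $(x\xi')(z_i)=0$ for some $i$. Near $z_i=\infty$ we have $\eta=\mathrm{Sw}\,\omega$.*

*Proof.* Take $a_p=b_q=\epsilon$ small and all other weights zero. By (1), the zeros of $\xi'$ are simple and stay away from $0$. With $z=\epsilon^{1/q}\zeta$ we have
$$z^{q-1}x=\epsilon(\zeta^q+1)+O(\epsilon^2),\qquad z^qx'=\epsilon(\zeta^q-q+1)+O(\epsilon^2).$$
So these weights are regular. Regularity is the nonvanishing of an analytic function, so regular weights are dense.

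For regular weights, the recursions for $(x,y)$ and $(\log x,\xi)$ have the same ramification points, involutions and kernel, and there is no logarithmic term. By (M) and (S2), $\eta=\mathrm{Sw}\,\omega$.

Let $\Pi=z^{2q}x\xi'$, a polynomial of degree $p+2q$. By induction from (6), there is $M=M(g,n)$ such that $\eta_{g,n}\prod_i\Pi(z_i)^M/dz_i$ is a polynomial of degree at most $M\deg\Pi-2$ in each variable. The iterated Laurent coefficients of $\mathrm{Sw}\,\omega$ at infinity are continuous in the weights as long as $a_p\ne0$. So this polynomiality holds for $\mathrm{Sw}\,\omega$ at all weights, which proves the lemma. ∎

## 4. Random partitions

Let $A$ be an $N\times N$ complex random matrix with density proportional to $e^{-N\operatorname{Tr}AA^*}$. Put $B=A^*$ and $\hbar=1/N$. Define, as a formal power series in $a,b$,
$$\langle f\rangle=\frac{\mathbb E\big[f\,e^{N\operatorname{Tr}(V(A)+\tilde V(B))}\big]}{\mathbb E\big[e^{N\operatorname{Tr}(V(A)+\tilde V(B))}\big]}.$$
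By Wick's theorem, the joint cumulant of $\operatorname{Tr}v_1,\dots,\operatorname{Tr}v_n$ under $\langle\cdot\rangle$ is $\sum_g\hbar^{2g-2+n}\tau_g(v_1,\dots,v_n)$.

Expand in Schur polynomials, over partitions with at most $N$ rows:
$$e^{N\operatorname{Tr}V(A)}=\sum_\lambda\mathsf a_\lambda s_\lambda(A),\qquad e^{N\operatorname{Tr}\tilde V(B)}=\sum_\lambda\mathsf b_\lambda s_\lambda(B).$$
For unitary $U$, the substitution $(A,B)\mapsto(AU,U^*B)$ preserves the measure and the product $AB$. Averaging over $U$ and using Schur orthogonality gives
$$\mathbb E[s_\lambda(A)s_\mu(B)f(AB)]=\delta_{\lambda\mu}\,\frac{\mathbb E[s_\lambda(AB)f(AB)]}{s_\lambda(\mathrm{Id})}.$$

Let $\mathbf E$ be the formal expectation on partitions with weights proportional to $\mathsf a_\lambda\mathsf b_\lambda\,\mathbb E[s_\lambda(A)s_\lambda(B)]$. The last identity has two consequences. First,
$$\langle f(AB)\rangle=\mathbf E\left[\frac{\mathbb E[s_\lambda(AB)f(AB)]}{\mathbb E[s_\lambda(AB)]}\right].\tag{10}$$
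Second, if an operator $L$ on symmetric polynomials satisfies $Ls_\lambda=L(\lambda)s_\lambda$, then
$$\mathbf E[L(\lambda)]=\big\langle e^{-N\operatorname{Tr}V(A)}\,L\,e^{N\operatorname{Tr}V(A)}\big\rangle.\tag{11}$$

The symbol $\oint$ denotes $(2\pi i)^{-n}$ times the integral over circles $1\ll|s_1|\ll\dots\ll|s_n|$. On formal series, it extracts the coefficient of $\prod ds_i/s_i$ from the expansion in that region.

Let $\Delta$ be the Vandermonde determinant in variables $t_1,\dots,t_N$. We use two kinds of difference operators $D_u$.

- *Additive case.* Here $s^\pm=s\pm\hbar u/2$, the operator $T_j$ replaces $t_j$ by $t_j+\hbar u$, and $D_u=\Delta^{-1}\sum_jT_j\,\Delta$.
- *Multiplicative case.* Here $s^\pm=e^{\pm\hbar u/2}s$, the operator $T_j$ replaces $t_j$ by $e^{\hbar u}t_j$, and
$$D_u=e^{\hbar u/2}\,\Delta^{-1}\sum_jT_j\,\Delta+\frac1{2\sinh(\hbar u/2)}.$$

**Lemma 6.** *Let $\Phi=\prod_j\phi(t_j)$ and $G(s)=\phi(s)\prod_j(s-t_j)$. Suppose that for each $u=u_i$ the ratio $\phi(s^+)/\phi(s^-)$ is entire, and that in the multiplicative case it equals $1$ at $s=0$. Then*
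$$\Phi^{-1}D_{u_1}\cdots D_{u_n}\Phi=\oint\det\Big(\frac1{s_i^+-s_j^-}\Big)\prod_{i=1}^n\frac{G(s_i^+)}{G(s_i^-)}\,ds_i.$$

*Proof.* Take the $t_j$ generic. For $n=1$, the residue at $s^-=t_j$ is the $j$-th term of $\Phi^{-1}D_u\Phi$. In the multiplicative case there is one more pole, at $s=0$, with residue $1/(2\sinh(\hbar u/2))$. This argument only needs the ratio to be holomorphic inside the contour.

For general $n$, apply $D_{u_n}$ first. As a function of the $t_j$, the resulting integrand is again a product, with $\phi(t)$ replaced by $\phi(t)(s_n^+-t)/(s_n^--t)$. Apply the remaining operators in turn, on smaller and smaller contours. Each pair $i<j$ contributes the factor
$$\frac{(s_j^+-s_i^+)(s_j^--s_i^-)}{(s_j^--s_i^+)(s_j^+-s_i^-)}.$$
Cauchy's formula assembles these factors into the determinant. ∎

## 5. Proof of Theorem 1

Call the local sections $h\mapsto S(h)$ of $\Sigma$ over regular values its *sheets*. On a pair of sheets $S,S'$ over the same small disc, (7) gives
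$$H_{0,2}=\varepsilon(S,S')\,\mathcal B[h]+\text{holomorphic},\qquad\varepsilon(S,S')=1-|S\setminus S'|.\tag{12}$$
Indeed, each element of $S\cap S'$ contributes one double pole to the trace. Since $\varepsilon(S,S)=1$, this and Lemma 5 show that $H$ is a system.

We will integrate by parts twice. For a one-form $\varphi$,
$$u\,e^{uY}\varphi=d\Big(e^{uY}\frac\varphi{dY}\Big)-e^{uY}d\frac{\varphi}{dY}.$$
So for $(g,n)\neq(0,1)$, whenever $e^{u_iY_i}$ is single-valued on the contours,
$$\oint e^{\sum u_iY_i}K_{g,n}=\oint e^{\sum u_iY_i}\,(\text{swap})_{g,n}.\tag{13}$$

Identities (15) and (18) below are obtained as formal series in $a,b$. Their coefficients are Laurent polynomials in $\hbar$ and they hold for every $N$, so we may compare powers of $\hbar$. For fixed $g$ and $k_1,\dots,k_n$, the right-hand sides are polynomials in finitely many convergent series. The resulting identities therefore hold for numerical weights, and only then do we apply (13).

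### Step 1. From monochromatic boundaries to partitions

Put
$$\ell_j=\hbar\big(\lambda_j+N-j+\tfrac12\big),\qquad \pi_k=\sum_{j=1}^N\ell_j^k.$$

**Proposition 7.** *The joint cumulant of $\pi_{k_1},\dots,\pi_{k_n}$ under $\mathbf E$ has the form $\sum_g\hbar^{2g-2+n}C_g(k_1,\dots,k_n)$. Near $(o,\dots,o)$,*
$$\bar H_{g,n}=\sum_{k_i\ge0}C_g(k_1,\dots,k_n)\prod_i\frac{dh_i}{h_i^{k_i+1}}+\delta_{n,1}\theta_g(h).\tag{14}$$
*For $(g,n)\ne(0,1)$ this differential is holomorphic there.*

*Proof.* In the multiplicative case, the bialternant formula for $s_\lambda$ gives
$$D_us_\lambda=\Big(\sum_je^{u\ell_j}+\frac1{2\sinh(\hbar u/2)}\Big)s_\lambda.$$
Apply (11) and Lemma 6, with $\phi=e^{NV}$ and with the $t_j$ the eigenvalues of $A$. Write $x_i$ for $s_i$. Then
$$\prod_i\frac{G(x_i^+)}{G(x_i^-)}=\exp\int_{\mathcal C}\Big(NV'(x)+\operatorname{Tr}\frac1{x-A}\Big)dx.$$
By the cumulant expansion and (9), the expectation $\langle\cdot\rangle$ of this expression is
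$$\exp\Big(\sum_{g,m}\frac{\hbar^{2g-2+m}}{m!}\int_{\mathcal C}\!\cdots\!\int_{\mathcal C}\big(\omega_{g,m}-\mathbf 1_{0,2}\,\mathcal B[x]\big)\Big).$$

The integrand is therefore (3), except that $x$ appears in place of $X=\log x$ in the determinant, in $\mathcal B$ and in $\prod dX_i$. This replacement has no effect. For the factors involving two different indices, that follows from (5) in both coordinates. For a single index it follows from
$$\exp\Big(\frac12\int_{z^-}^{z^+}\!\!\int_{z^-}^{z^+}(\mathcal B[x]-\mathcal B[X])\Big)=\frac{x\,(X^+-X^-)}{x^+-x^-},$$
which holds because $\mathcal B[x]-\mathcal B[X]=d_1d_2\log\frac{x_1-x_2}{X_1-X_2}$. Hence
$$\mathbf E\prod_{i=1}^n\Big(\sum_je^{u_i\ell_j}+\frac1{2\sinh(\hbar u_i/2)}\Big)=\oint\mathcal K_n^\bullet[\omega].\tag{15}$$

The integral factorizes over the blocks of a set partition, so we may take connected parts on both sides. This proves the stated form of the cumulants and gives
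$$\sum_{k}C_g(k_1,\dots,k_n)\prod_i\frac{u_i^{k_i}}{k_i!}=\oint e^{\sum u_i\xi(z_i)}K_{g,n}[\omega]-\delta_{n,1}\sigma_gu^{2g-1}.\tag{16}$$

Suppose that $(g,n)\neq(0,1)$. By (13) and Lemma 5, we may replace $K_{g,n}[\omega]$ by $\eta_{g,n}$. Take as contours the preimages near $z=\infty$ of large circles in the $h$-plane. The integral becomes
$$\oint e^{\sum u_ih_i}\operatorname{tr}\eta_{g,n}.$$

The differential $\operatorname{tr}\eta_{g,n}-\mathbf 1_{0,2}\,p\,\mathcal B[h]$ is holomorphic at $(o,\dots,o)$. In the stable case it is the trace of a holomorphic differential. For $(0,2)$, use the coordinate $\zeta=\xi^{-1/p}$: the difference $\mathcal B[z]-\mathcal B[\zeta]$ is holomorphic, and the trace of $\mathcal B[\zeta]$ is $p\mathcal B[\zeta^p]=p\mathcal B[h]$.

The form $\mathcal B[h]$ integrates to zero against polynomials, and $-\sigma_g(2g-1)!\,h^{-2g}dh=\theta_g$ for $g\ge1$. So (16) says that
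$$\sum_kC_g(k)\prod_i\frac{dh_i}{h_i^{k_i+1}}=\operatorname{tr}\eta_{g,n}-\mathbf 1_{0,2}\,p\,\mathcal B[h]+\delta_{n,1}\theta_g.$$
By (7), this is (14).

For $(0,1)$ we have $K_{0,1}=d\log x/u$. By (16) and (2),
$$C_0(k)=\frac1{k+1}\oint h^{k+1}\,d\log\frac{h^2}w=\oint h^k\log\frac wh\;dh.$$
Since $\log(w/h)=O(1/h)$, this gives $\log(w/h)=\sum_kC_0(k)h^{-k-1}$, which is (14). ∎

Since $\pi_0=N$, we have $C_0(0)=1$. Therefore
$$w=h+1+O(1/h).\tag{17}$$

### Step 2. From partitions to alternating boundaries

Under $\mathbb E$, the eigenvalues of $AB$ have density proportional to $\Delta(t)^2e^{-N\sum t_i}$ on $\mathbb R_+^N$. For any nonnegative integers $m_1,\dots,m_N$, Andréief's identity gives
$$\int_{\mathbb R_+^N}\det(t_i^{m_j})\,\Delta(t)\,e^{-N\sum t_i}\,dt=N!\det\big(\hbar^{m_j+N-i+1}(m_j+N-i)!\big)=c_N\,\Delta(m)\prod_j\hbar^{m_j}m_j!,$$
where $c_N$ depends only on $N$.

Multiplying $\det(t_i^{m_j})$ by $\sum_it_i^k$ gives the sum over $j$ of the determinants with $m_j$ replaced by $m_j+k$. Taking $m_j=\lambda_j+N-j$, we obtain
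$$\frac{\mathbb E\big[s_\lambda(AB)\prod_i\operatorname{Tr}(AB)^{k_i}\big]}{\mathbb E[s_\lambda(AB)]}=\big(\Phi^{-1}D_{k_1}\cdots D_{k_n}\Phi\big)(\ell_1,\dots,\ell_N).$$
Here we are in the additive case, with $\phi(\ell)=\hbar^{\ell/\hbar}\,\Gamma(\ell/\hbar+\frac12)$.

For $u=k$ a positive integer, the ratio in Lemma 6 is a polynomial:
$$\frac{\phi(h^+)}{\phi(h^-)}=\prod_{j=1}^k\big(h^-+\hbar(j-\tfrac12)\big)=\exp\Big(\sum_g\hbar^{2g-1}\int_{h^-}^{h^+}\theta_g\Big).$$
The second equality is an identity of series in $1/h$. It holds because averaging over an interval of length $\hbar$ is the inverse of the operator $\sum_g\sigma_g(\hbar\partial_h)^{2g}$.

The remaining part of $\prod_iG(h_i^+)/G(h_i^-)$ is
$$\exp\int_{\mathcal C}\sum_j\frac{dh}{h-\ell_j}=\exp\int_{\mathcal C}\sum_{k\ge0}\pi_k\frac{dh}{h^{k+1}}.$$
Apply Lemma 6 and (10), and expand the expectation in cumulants. By (14), the resulting exponent is exactly that of (3) for the system $H$. Therefore
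$$\Big\langle\prod_i\operatorname{Tr}(AB)^{k_i}\Big\rangle=\oint\mathcal K_n^\bullet[H]\Big|_{u_i=k_i}.\tag{18}$$
Take connected parts and use $e^{kY}=w^k$. This gives
$$F_g(k_1,\dots,k_n)=\oint\prod_iw_i^{k_i}\,K_{g,n}[H]\Big|_{u_i=k_i}=\oint\prod_iw_i^{k_i}\,\Omega_{g,n}.\tag{19}$$
The second equality is (13) when $(g,n)\ne(0,1)$. For $(0,1)$ it reads $\frac1k\oint w^k\,dh=-\oint w^kh\,d\log w$.

### Step 3. There are no other terms

For $(0,1)$, equations (17) and (19) prove the theorem. For $(0,2)$, the difference $\Omega_{0,2}-\mathcal B[w]$ is holomorphic at $(o,o)$ by Proposition 7, so (19) determines it.

In the stable case it remains to show that $\Omega_{g,n}$ is holomorphic at $(o,\dots,o)$. Near that point its poles can lie only on the diagonals and on the divisors $P_i=o$. The diagonals are excluded by (S1).

Let $h_i\to\infty$ with the other variables fixed and generic. Every term of the hypergraph expansion of $K_{g,n}[H]/\prod dh_j$ has at least one factor involving vertex $i$, and every such factor is $O(h_i^{-2})$. So $K_{g,n}[H]$ has no pole along $P_i=o$. The operator $-d\frac1{d\log w}$ multiplies $w^{-k-1}dw$ by $k$, so it preserves this property. This proves Theorem 1. ∎

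## 6. Proof of Theorem 2

As $h\to\infty$, the roots of $\xi(z)=h$ satisfy
$$|x(z)|\asymp|h|^{1/p}\ \text{ for }z\in S_\infty(h),\qquad|x(z)|\asymp|h|^{1-1/q}\ \text{ for the other }q\text{ roots}.\tag{20}$$

**(a)** By Theorem 1, the function field of the disk curve is $\mathbb C(h,w)$. So it suffices to show that $w$ does not agree identically on two different sheets.

Suppose that it does. Continue analytically until one of the two sheets is $S_\infty$. The other then contains $j\ge1$ roots outside $S_\infty$. By (2) and (20), the ratio of the two values of $w$ has order $|h|^{j(1-1/p-1/q)}$. The exponent is nonzero unless $p=q=2$.

**(b)** For $\zeta^m=1$, uniqueness of the spectral curve gives $x(\zeta z)=\zeta x(z)$ and $y(\zeta z)=\zeta^{-1}y(z)$. So $\xi$ is a Laurent polynomial in $Z=z^m$, with poles of orders $\bar p$ and $\bar q$. The set $S_\infty$ is invariant under these rotations. Hence $\Sigma$ is a component of the curve of $\bar p$-element subsets of the fibres of $\xi(Z)$. Put $r=\bar p+\bar q$.

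We first show that, generically, $\xi(Z)$ has $r$ simple critical points in $\mathbb C^*$ with distinct critical values. Consider
$$f=\sum_{k\in K}c_kZ^k,\qquad K=(I\cup-J)/m.$$
Its critical points are the solutions of $\bar p\,c_{\bar p}=-\sum_{k\ne\bar p}kc_kZ^{k-\bar p}$, so they are simple for generic $c$. Call them $Z_i(c)$. Then $\partial f(Z_i)/\partial c_k=Z_i^k$. If two critical values agreed identically, we would have $Z_i^k=Z_j^k$ for all $k\in K$. Since $\gcd K=1$, this would force $Z_i=Z_j$.

So a generic $f$ has the stated property. For weights $\epsilon c$, equation (1) gives $(\xi-1)/\epsilon\to f$ as $\epsilon\to0$. The property therefore holds for some weights, and hence outside a proper analytic subset.

The monodromy group of $\xi(Z)$ is then transitive and generated by transpositions, so it is the full symmetric group. Thus $h:\Sigma\to\mathbb P^1$ has degree $\binom r{\bar p}$. Each of the $r$ transpositions acts on subsets as a product of $\binom{r-2}{\bar p-1}$ disjoint transpositions. There are $\nu$ points above $\infty$. The Riemann–Hurwitz formula gives
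$$2g(\Sigma)-2=-2\binom r{\bar p}+r\binom{r-2}{\bar p-1}+\binom r{\bar p}-\nu=\binom r{\bar p}\frac{(\bar p-1)(\bar q-1)}{r-1}-\nu.$$

If $\min(\bar p,\bar q)=1$, then $\nu=2$. If $\bar p=\bar q=2$, then $\nu=4$. In both cases $g(\Sigma)=0$.

In all other cases $2(\bar p-1)(\bar q-1)\ge r-1$. At most two subsets are fixed by the monodromy at infinity, so $\nu\le\frac12\binom r{\bar p}+1$. Hence $2g(\Sigma)-2\ge-1$, and $g(\Sigma)\ge1$.

By (a), $g(\Sigma)$ is the genus of the disk curve when $(p,q)\ne(2,2)$. When $p=q=2$, the curve $\Sigma$ is rational, and so is the disk curve by Lüroth's theorem. ∎

## 7. Proof of Theorem 3

In the topological recursion, the $(0,3)$ differential is
$$-\sum_r\operatorname*{Res}_{z=r}\frac{\omega_{0,2}(z,z_1)\,\omega_{0,2}(z,z_2)\,\omega_{0,2}(z,z_3)}{dX(z)\,dY(z)},$$
summed over the ramification points. This is a finite sum of products of one-forms. So the second assertion follows from the first.

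Suppose that $F_0(k_1,k_2,k_3)$ is a finite sum of products. The Taylor coefficients of $\Omega_{0,3}$ in $(P_2,P_3)$ at $(o,o)$ then span a finite-dimensional space $E$ of meromorphic one-forms on $\Sigma$. By symmetry, $\Omega_{0,3}\in E^{\otimes3}$. So all its poles lie on divisors $P_i=\text{const}$. We show that this is impossible.

*There are sheets $S,S'$ with $|S\setminus S'|\ge2$.* The monodromy of $\xi$ is transitive, so over large $h$ there is a sheet $T\ne S_\infty$. If $|S_\infty\setminus T|\ge2$, we are done. Otherwise $T$ is obtained from $S_\infty$ by replacing one root $z$ by a root $z'$. The monodromy $\rho$ at infinity is a $p$-cycle on $S_\infty$ and a $q$-cycle on its complement. Since $p,q\ge2$, we get $T\setminus\rho T=\{\rho z,z'\}$.

Fix such $S,S'$ over a small generic disc, so that $\varepsilon(S,S')\le-1$. On sheets $T,T'$ write
$$H_{0,2}=c_{TT'}(h_1,h_2)\,dh_1dh_2,\qquad d\log w=\Lambda_T(h)\,dh.$$
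We may assume that no $\Lambda_T$ vanishes on the disc and that $H_{0,3}$ is holomorphic above it.

Evaluate (8) on sheets $S,S',T$, with $T$ arbitrary. By (12), the coefficient of $(h_1-h_2)^{-3}$ at $h_1=h_2=h\ne h_3$ is
$$2\,\varepsilon(S,S')\left(\frac{c_{ST}(h,h_3)}{\Lambda_S(h)}-\frac{c_{S'T}(h,h_3)}{\Lambda_{S'}(h)}\right).$$
By our assumption this vanishes. Comparing the double poles at $h_3=h$ gives
$$\varepsilon(S,T)\,\Lambda_{S'}=\varepsilon(S',T)\,\Lambda_S\qquad\text{for every sheet }T.\tag{21}$$
Taking $T=S$ and $T=S'$ gives $\varepsilon(S,S')^2=1$. Hence $\varepsilon(S,S')=-1$ and $\Lambda_{S'}=-\Lambda_S$. Then (21) becomes
$$|S\setminus T|+|S'\setminus T|=2\qquad\text{for every sheet }T.$$

Average this over $T$. By transitivity of the monodromy, each root belongs to a fraction $p/(p+q)$ of the sheets. So $2pq/(p+q)=2$, which forces $p=q=2$.

In that case $S'$ is the complement of $S$. By (2) and (20), the product of the two values of $w$ grows like $|h|^2$. But $\Lambda_S+\Lambda_{S'}=0$ says that this product is constant. This contradiction proves the theorem. ∎

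**Remark.** The local part of the recursion survives. By (S3), $\Omega$ satisfies the linear and quadratic loop equations at every simple zero of $d\log w$ that lies over a finite, nonzero, regular value of $\xi$. The obstruction found above is global. It comes from poles along $h_i=h_j$ on pairs of sheets with $|S_i\setminus S_j|\ge2$.

## 8. Proof of Theorem 4

We use Popescu's nested approximation theorem [Po; Ro, §5]. Its relevance to equations with one catalytic variable is known; see [NY].

**(P)** Consider a finite polynomial system whose coefficients are algebraic power series in variables $(\mathbf v,u)$. Suppose that it has a formal power series solution in which certain unknowns do not depend on $u$. Then it has an algebraic power series solution in which the same unknowns do not depend on $u$.

Consider matrices of the form
$$\mathsf R=(1-\mathsf PA-\mathsf QB)^{-1}.$$
Here $\mathsf P,\mathsf Q$ are square matrices of polynomials without constant term in finitely many auxiliary commuting variables $\mathbf s$. Call a series in the noncommuting letters $A,B$ *rational* if it is a $\mathbb C[\mathbf s]$-linear combination of the entries of such an $\mathsf R$.

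Block triangular matrices show that rational series are closed under sums and products. For a regular language $L$, a deterministic automaton shows that $\sum_{v\in L}s^{|v|}v$ is rational. Call a series *special* if it equals $E_u=(1-uA)^{-1}$ for some variable $u$.

We prove that $\tau_g(R_1,\dots,R_n)$ is algebraic for all rational series $R_i$. The induction is on $2g+n$, and then on the number of arguments that are not special. If all arguments are special, the claim follows from (M), because the recursion produces rational functions of the $z_i$ whose coefficients are algebraic in the weights.

Otherwise we may assume that $R_1$ is not special and comes from a matrix $\mathsf R$. Put $J=\{2,\dots,n\}$. Removing the edge that carries the last letter of the first boundary gives Tutte's equation:
$$\begin{aligned}\tau_g(vB,v_J)={}&\sum_ka_k\,\tau_g(vA^{k-1},v_J)+\sum_{j\in J}\ \sum_{v_j=v'Av''}\tau_g(vv''v',v_{J\setminus j})\\&+\sum_{v=v'Av''}\Big(\tau_{g-1}(v',v'',v_J)+\sum_{\substack{g'+g''=g\\J'\sqcup J''=J}}\tau_{g'}(v',v_{J'})\,\tau_{g''}(v'',v_{J''})\Big).\end{aligned}$$

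Take a new variable $u$, and define the matrices
$$M(u)=\tau_g(E_u\mathsf R,R_J),\qquad\nabla M=\frac{M(u)-M(0)}u.$$
By cyclic invariance, appending a letter $A$ to the first argument applies $\nabla$ to $M$. Cutting $E_u\mathsf R$ at a letter $A$ in all possible ways gives
$$uE_u\otimes E_u\mathsf R+E_u\mathsf R\mathsf P\otimes\mathsf R.$$
Cutting any $R_j$ likewise gives a finite sum of tensor products of rational series.

Insert $\mathsf R=1+\mathsf R\mathsf PA+\mathsf R\mathsf QB$ in the definition of $M$ and apply Tutte's equation. We obtain
$$M=\mathsf K+(\nabla M)\mathsf P+\Big(\sum_{k=1}^pa_k\nabla^{k-1}M+u\,\tau_0(E_u)M+\mathsf T\Big)\mathsf Q,\tag{22}$$
where
$$\mathsf T=\begin{cases}M(u)\,\mathsf P\,M(0)&\text{if }(g,n)=(0,1),\\ M(u)\,\mathsf P\,\tau_0(\mathsf R)+\tau_0(E_u\mathsf R)\,\mathsf P\,M(0)&\text{otherwise.}\end{cases}$$
The matrix $\mathsf K$ collects the remaining terms. They involve only $\tau_g(E_u,R_J)$, which has fewer non-special arguments, and values of $\tau$ on rational series with smaller $2g+n$. By induction, all coefficients of (22) are algebraic power series.

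Since $\mathsf P$ and $\mathsf Q$ vanish at $\mathbf s=0$, equation (22) determines $M$ uniquely, order by order in $\mathbf s$. Write
$$M=\sum_{j<p}M_ju^j+u^pM_*,$$
with the $M_j$ independent of $u$. Then (22) is a polynomial system for the entries of the $M_j$ and $M_*$. By (P) it has an algebraic solution of the same shape, and by uniqueness that solution is $M$. In particular $M(0)=\tau_g(\mathsf R,R_J)$ is algebraic, which completes the induction. ∎

## References

- **[A1]** A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *A universal formula for the x–y swap in topological recursion*, arXiv:2212.00320.
- **[A2]** The same authors, *Log topological recursion through the prism of x–y swap*, arXiv:2312.16950.
- **[A3]** The same authors, *Symplectic duality via log topological recursion*, arXiv:2405.10720.
- **[BC]** J. Bouttier, A. Carrance, *Enumeration of planar constellations with an alternating boundary*, Electron. J. Combin. 28(3) (2021), P3.21.
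- **[BCE]** V. Baillard, A. Carrance, B. Eynard, *Enumeration of general planar hypermaps with an alternating boundary*, arXiv:2603.28571.
- **[BCGLS]** G. Borot, S. Charbonnier, E. Garcia-Failde, F. Leid, S. Shadrin, *Functional relations for higher-order free cumulants*, arXiv:2112.12184.
- **[BDKS]** B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Symplectic duality for topological recursion*, arXiv:2206.14792.
- **[BEL]** J. Bouttier, B. Eynard, T. Lejeune, *Enumeration of plane hypermaps with a mixed boundary I*, arXiv:2608.19947.
- **[BoC]** A. Borodin, I. Corwin, *Macdonald processes*, Probab. Theory Related Fields 158 (2014).
- **[CEO]** L. Chekhov, B. Eynard, N. Orantin, *Free energy topological expansion for the 2-matrix model*, JHEP 12 (2006), 053.
- **[Ch]** D. Chebasov, *Generating functions of hypermaps and m-constellations with two alternating boundaries*, arXiv:2610.22493.
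- **[EO]** B. Eynard, N. Orantin, *Topological expansion and boundary conditions*, JHEP 06 (2008), 037.
- **[Ey]** B. Eynard, *Counting Surfaces*, Birkhäuser, 2016.
- **[Ho]** A. Hock, *A simple formula for the x–y symplectic transformation in topological recursion*, J. Geom. Phys. 194 (2023).
- **[KZ]** V. Kazakov, P. Zinn-Justin, *Two-matrix model with ABAB interaction*, arXiv:hep-th/9808043.
- **[NY]** H. Notarantonio, S. Yurkevich, *Effective algebraicity for solutions of systems of functional equations with one catalytic variable*, Proceedings of FPSAC 2023.
- **[Po]** D. Popescu, *General Néron desingularization and approximation*, Nagoya Math. J. 104 (1986).
- **[Ro]** G. Rond, *Artin approximation*, J. Singul. 17 (2018).
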